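# Scattering of Collective Excitations by a Free Vortex: A Universal Cross-Section beyond the Born Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long-wavelength excitations are scattered by a stable vortex in a two-dimensional superfluid with spectrum $\omega(q)\sim q^z$, $0<z\le1$, which includes phonons and plasmons. The nonlocal Gross–Pitaevskii equation is used with the full core, and the errors are bounded uniformly in the angular momentum. For a free vortex, the first two orders of the cross-section depend only on $q$ and $\alpha=q/\omega'(q)$, and the second order is left–right asymmetric. The Born formula of Demircan, Ao and Niu is the exact limit for a pinned vortex, but not for a free one. We also obtain the leading logarithm of the amplitude and both transport cross-sections.

## 1. Introduction

A vortex exchanges momentum with the thermal excitations of a superfluid by scattering them. At low temperature the resulting mutual friction is set by the cross-section at long wavelengths. Demircan, Ao and Niu [1] proposed that this cross-section is fixed by the spectrum alone. With $\hbar$ and the particle mass equal to one, their formula is

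$$
\sigma_B(q,\theta)=\frac{\pi\alpha^2}{2q}\cot^2\frac\theta2,\qquad \alpha=\frac{q}{\omega'(q)} .\tag{1}
$$

It was derived in the first Born approximation, for an immobile vortex without a core.

Most other work concerns a linear spectrum. There Fetter [2] found (1) for a fixed vortex, while Pitaevskii [3] and Sonin [4] found an extra factor $\cos^2\theta$ for a vortex carried by the wave. Matched expansions have been applied to sound incident on a classical vortex [5], and the Aharonov–Bohm analogy to dispersive water waves [6]. The leading transverse cross-section $2\pi/\omega'$ is known for phonons [4,7], and semiclassically for any spectrum [4]. Furtado et al. [8] recently obtained its first correction for a fixed vortex, and left dispersion open. Rigorous spectral theory with the true core has been developed for the contact interaction in the channel of zero angular momentum [9,10].

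Here we keep the general spectrum of [1] and remove its three approximations. For a stable free vortex we prove that, as $q\to0$,

$$
\boxed{\ \sigma(q,\theta)=\frac{\pi\alpha^2}{2q}\left[\cos^2\theta\cot^2\frac\theta2+\frac{\pi\alpha}{2}(2+3\cos\theta)\cos\theta\cot\frac\theta2+o(\alpha)\right]\ }\tag{2}
$$

where $\theta$ is measured in the sense of the circulation. The first term extends Pitaevskii's law to dispersive excitations. The second lies beyond the Born approximation and is odd in $\theta$.

Power counting does not predict that the second term is universal. The dipole response of a core normally shifts the phases by $O(q^2)$, which for plasmons exceeds $\alpha^2\sim q^3$. We show that this contribution cancels for a free vortex.

Section 2 states the assumptions and reduces the dynamics to an equation for long waves. Section 3 solves it. Section 4 treats neutral and charged superfluids, and verifies the assumptions for an interaction with each exponent $z$. Section 5 concludes.

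## 2. Dynamical Equations

### 2.1 General Formulation

We take the bulk density to be one and consider

$$
i\partial_t\psi=-\tfrac12\Delta\psi+\left[V_p(r)+W(|\psi|^2-1)\right]\psi \tag{3}
$$

in the plane. The interaction $W$ is multiplication by $W(k)$ in Fourier space, and $V_p$ is a possible pinning potential. The spectrum is $\omega(k)=k\sqrt{K}$, where $K=W+k^2/4$. The uniform system of [1], with structure factor $\mathcal S$, corresponds to $K=k^2/4\mathcal S^2$.

We make three assumptions.

**(A) Spectrum.** $W$ is $C^2$ for $k>0$ and bounded for $k\ge1$, and $K>0$. For some $0\le s<2$, the function $W_s=k^sW$ has a positive limit as $k\to0$, with $kW_s'\to0$ and $k^2W_s''$ bounded.

Thus $z=1-s/2$. A roton minimum is allowed.

**(B) Vortex.** There is a stationary solution $\psi_v=f(r)e^{i\varphi}$ with $f\in C^2[0,\infty)$, $f(0)=0<f'(0)$, $f>0$ for $r>0$, and $|f-1|+|f'|+|f''|=O(r^{-2})$. With $\rho=f^2$, the potential

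$$
V=V_p+W(\rho-1)=\frac{\Delta f}{2f}-\frac1{2r^2}\tag{4}
$$

is bounded.

Write a perturbation as $\delta\psi=\psi_v(n/2\rho+iS)$, and put $U=(n,S)$. The second variation of the energy is

$$
\begin{aligned}
H(U,U)&=\int\left[|\nabla\delta\psi|^2+2V|\delta\psi|^2+nWn\right]d^2x\\
&=\int\left[\rho|\nabla S|^2+\tfrac14\rho|\nabla(n/\rho)|^2+nWn+2n\,r^{-2}\partial_\varphi S\right]d^2x .
\end{aligned}\tag{5}
$$

We use the first expression in the core and the second outside it. Then $H$ is bounded in the energy norm

$$
\|U\|^2=\int nKn\,d^2x+\int_{r>1}|\nabla S|^2d^2x+\|\delta\psi\|^2_{H^1(r<2)},\tag{6}
$$

which is minimized over a constant added to $S$.

**(C) Stability.** One of the following holds, for some $c>0$.

- *Free vortex:* $V_p=0$, and $H\ge c\|U\|^2$ on a closed complement of the two translations.
- *Pinned vortex:* $H\ge c\|U\|^2$ for all $U$.

In channel $m$ we write the density and phase as $n(r)e^{im\varphi-i\omega t}$ and $-iS(r)e^{im\varphi-i\omega t}$, with $n$ and $S$ real. From now on, unmarked integrals and $\|\cdot\|_2$ use the measure $r\,dr$, gradients include the angular factor, and a hat denotes the Hankel transform of order $|m|$. The last term of (5) becomes the Doppler term $2mnS/r^2$. The linearized equation is

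$$
H(U,w)=\omega\Sigma(U,w),\qquad \Sigma(U,w)=\int(nw_S+Sw_n),\tag{7}
$$

for all test fields $w=(w_n,w_S)$.

We call $m=\pm1$ the *recoil channels* when the vortex is free. In them, differentiating (3) with respect to position shows that $H$ annihilates

$$
Z=(\rho',-m/r),\qquad \hat Z=(-kh(k),-m/k),\qquad h(k)=\int(\rho-1)J_0(kr).\tag{8}
$$

By (B), $h(k)=O(\ln(1/k))$ for small $k$. Since $\rho(0)=0$, we have $\Sigma(Z,Z)=-2m$ for every core.

Let $\chi(r)$ be smooth, zero for $r\le1$ and one for $r\ge2$. A standing wave is a solution of (7), with $\omega=\omega(q)$, of the form

$$
U=\chi\,(q^2/\omega,1)\left[J_{|m|}(qr)\cos\delta_m-Y_{|m|}(qr)\sin\delta_m\right]+\text{a field of finite energy}.\tag{9}
$$

The cross-section at $\theta\neq0$ is

$$
\sigma=\frac{|F(\theta)|^2}{2\pi q},\qquad F(\theta)=\sum_m\left(e^{2i\delta_m}-1\right)e^{im\theta},\tag{10}
$$

with the sum taken as a distribution.

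We abbreviate $\Omega=\omega(k)$, $z_q=q\omega'(q)/\omega$, $L=\ln(1/q)$, $\mu=\max(1,|m|)$ and $\langle r\rangle=(1+r^2)^{1/2}$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $m$ and of small $q$. By (A),

$$
q^2=z_q\alpha\omega,\qquad z_q\to z,\qquad \alpha\lesssim q\lesssim\omega,\qquad \omega L^2\to0 .\tag{11}
$$

### 2.2 Long Waves in the Uniform Fluid

Without the vortex, $H$ reduces to $H_0=\int(nKn+|\nabla S|^2)$. Set

$$
\tau=\ln(k/q),\qquad u(\tau)=\left(k\sqrt K\,\hat n,\ k^2\hat S\right).\tag{12}
$$

In $L^2(d\tau)$, the form $H_0$ is the identity and $\Sigma$ is $\sigma_1/\Omega$, where $\sigma_1$ exchanges the two components. The regular free wave $\Phi_0=(q^2/\omega,1)J_{|m|}(qr)$ has $u_0=(1,1)\delta(\tau)$.

Let $X$ be the space with norm $\|y\|_X^2=\int(|y|^2+\mu^{-2}|\partial_\tau y|^2)d\tau$, and let $X^*$ be its dual. Let $P$ project on $k\le\Lambda q$, where the constant $\Lambda$ is fixed in Lemma 2.

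A *long wave* is a field $\Phi=(n,S)$ whose amplitude $u\in X^*$ is supported in $k\le\Lambda q$. We write $|\Phi|=\|u\|_{X^*}$, so that $|\Phi_0|^2=\mu$. Long waves with $u\in L^2$ are dense. Identities below are derived for these and extended by continuity.

**Lemma 1.** *Let $|\Phi|=1$. Take either $\phi=\nabla^jS$ and $a=q^j$ with $j\ge1$, or $\phi=\nabla^jn$ and $a=\alpha q^j$ with $j\ge0$. Then*

$$
\left\|\phi/(r+q^{-1})\right\|_2+\sup_{r<1/q}|\phi|\lesssim a/\mu .\tag{13}
$$

*Proof.* Each circular component of $\phi$ lies in a channel $m'$ with $|m'-m|\le j$. In that channel $k^2\hat\phi=\kappa u_i$, where $|\kappa|+|\partial_\tau\kappa|\lesssim ak/q$ for $k\le\Lambda q$. For a test function $\eta$ we have $\int\phi\eta=\int\kappa u_i\hat\eta\,d\tau$. Plancherel's formula gives

$$
\int\left[(\partial_\tau\hat\eta)^2+m'^2\hat\eta^2+(k/q)^2\hat\eta^2\right]d\tau=\|r\eta\|_2^2+q^{-2}\|\eta\|_2^2 .
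$$

Hence the $X$ norm of $\kappa\hat\eta$ on $k\le\Lambda q$ is $\lesssim a\mu^{-1}\|(r+q^{-1})\eta\|_2$, and duality gives the first bound. The second follows by applying the first to $\phi$, $\nabla\phi$ and $\nabla^2\phi$ and using Sobolev's inequality on the disc $r<1/q$. ∎

Put $g=S'(0)$. It is $O(q)$, and it vanishes unless $|m|=1$. Splitting the integrals at $r=1/q$, and using $n(0)=0$ for $m\ne0$, we obtain

$$
\begin{gathered}
\|\langle r\rangle^{-1}\phi\|_2\lesssim a\sqrt L/\mu,\qquad
\|\langle r\rangle^{-2}\nabla(S-gr)\|_2\lesssim q^2\sqrt L/\mu,\qquad
\|\langle r\rangle^{-2}n\|_2\lesssim\alpha/\mu,\\
\|n/r\|_2\lesssim\alpha/\mu\quad\text{and}\quad\|\langle r\rangle^{-2}n\|_2\lesssim\alpha q\sqrt L/\mu\qquad(m\ne0).
\end{gathered}\tag{14}
$$

### 2.3 Effective Interaction in the Presence of a Vortex

We eliminate the short waves exactly, in the manner of Feshbach [11], by inverting

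$$
M=H-\omega\Sigma(1-P).\tag{15}
$$

For a functional $\ell$ on the energy space, let $\|\ell\|$ be its dual norm. Put $\|\ell\|_*=\|\ell\|+\omega^{-1/2}|\ell[Z]|$ in the recoil channels, and $\|\ell\|_*=\|\ell\|$ otherwise.

**Lemma 2.** *For a sufficiently large fixed $\Lambda$ and small $q$, the form $M$ is invertible, and $|\tilde\ell[M^{-1}\ell]|\lesssim\|\tilde\ell\|_*\|\ell\|_*$.*

*Proof.* The gradient of $\chi S$ is in $L^2$. The function $(1-\chi)S$ is bounded by a multiple of $|\delta\psi|/r$, so it lies in $L^{3/2}\subset H^{-1}$. Therefore

$$
\|\sqrt K\,\hat n\|_2+\|k(1+k^2)^{-1}\hat S\|_2\lesssim\|U\| .\tag{16}
$$

It follows that $\omega\Sigma(1-P)$ has norm $O(\Lambda^{-z})$. Choose $\Lambda$ so that $M$ is coercive wherever $H$ is, and so that $\Omega\ge2\omega$ for $k>\Lambda q$. This settles all channels except the recoil channels.

In those, (8) and (16) give

$$
M(Z,Z)=2m\omega+O(\omega q^2L),\qquad |M(Z,w)|\lesssim\omega\sqrt L\,\|w\| .\tag{17}
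$$

The second bound uses $\int_{\Lambda q}^\infty dk/(kK)\lesssim L$ and $\rho-1\in H^2$. The Schur complement of $M$ along $Z$ is thus $2m\omega+O(\omega^2L)$. Its contribution to $\tilde\ell[M^{-1}\ell]$ is

$$
\lesssim\omega^{-1}\left(|\tilde\ell[Z]|+\omega\sqrt L\|\tilde\ell\|\right)\left(|\ell[Z]|+\omega\sqrt L\|\ell\|\right),
$$

which proves the claim. ∎

To a long wave we attach a trial field $I\Phi$ and its residual:

$$
I_0\Phi=(\chi n,S),\qquad I\Phi=I_0\Phi-\frac g\omega Z,\qquad \ell=MI\Phi-H_0\Phi .\tag{18}
$$

The term in $Z$ is included only in the recoil channels. It moves the vortex with the fluid at its centre, as in [3,4]. Here this motion is only a trial choice, and its error will be bounded.

The corrected field $U=I\Phi-M^{-1}\ell$ satisfies $MU=H_0\Phi$. Define the effective interaction by $\mathsf T(\tilde\Phi,\Phi)=H_0(\tilde\Phi,\Phi-U)$. Substituting $H_0\tilde\Phi=MI\tilde\Phi-\tilde\ell$ gives an identity of Kohn's variational type [12]:

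$$
\begin{aligned}
\mathsf T&=\mathsf T_1-\tilde\ell[M^{-1}\ell],\\
\mathsf T_1&=M(I\tilde\Phi,I\Phi)-H_0(\tilde\Phi,I\Phi)-H_0(I\tilde\Phi,\Phi)+H_0(\tilde\Phi,\Phi).
\end{aligned}\tag{19}
$$

The amplitude of $PU$ is $u-\mathsf Tu$. The field $U$ solves (7) exactly when $H_0\Phi=\omega\Sigma PU$, that is, when $(\Omega-\omega\sigma_1)u=-\omega\sigma_1P\mathsf Tu$. We therefore solve

$$
u=u_0-R\mathsf Tu,\qquad R=P\ {\rm p.v.}\frac{\omega\sigma_1}{\Omega-\omega\sigma_1}.\tag{20}
$$

By (A), $R$ differs from $R_0=\frac{1+\sigma_1}{2z_q}\,{\rm p.v.}\frac1\tau$ by a uniformly bounded multiplier. Rescaling $\tau$ by $\mu$ shows that $R_0$ and $R$ have norm $O(\mu)$ from $X$ to $X^*$. Lemma 3 will give $\|\mathsf T\|\lesssim\alpha/\mu$. The Neumann series for (20) thus converges uniformly in $m$.

By Hardy's inequality, $u$ is an $L^2$ function plus multiples of $\delta(\tau)$ and ${\rm p.v.}\,1/\tau$. At large $r$ the last term represents $-\pi Y_{|m|}(qr)$, up to a field of finite energy. So $U$ is a standing wave, with

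$$
\tan\delta_m=-\frac{\pi}{2z_q}\left\langle u_0,\mathsf T(1+R\mathsf T)^{-1}u_0\right\rangle .\tag{21}
$$

Conversely, any standing wave $U$ defines a long wave by $H_0\Phi=\omega\Sigma PU=MU$. This wave obeys (20) with a multiple of $u_0$, and it determines $U$ because $M$ is injective. The phase shift is therefore unique modulo $\pi$.

## 3. Calculation of the Scattering Amplitude

### 3.1 Core and Recoil

We split $\mathsf T=D+\mathsf T_{\rm rec}+\mathsf T_\rho+\mathsf T_2$, where

$$
\begin{gathered}
D=m\int\frac{\tilde nS+n\tilde S}{r^2},\qquad \mathsf T_{\rm rec}=-\frac{2m\tilde gg}{\omega},\\
\mathsf T_\rho=\int(\rho-1)\nabla\tilde S\cdot\nabla S+\frac1\omega\int\rho'\,(\tilde gKn+gK\tilde n).
\end{gathered}\tag{22}
$$

The terms containing $g$ are present only in the recoil channels. The forms $D$ and $\mathsf T_{\rm rec}$ are odd in $m$, and $\mathsf T_\rho$ is even. The calculation of [1] amounts to keeping $D$ to first order.

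**Lemma 3.** *As forms on long waves,*

$$
\|D\|+\|\mathsf T_{\rm rec}\|\lesssim\frac\alpha\mu,\qquad\|\mathsf T_\rho\|\lesssim\frac{q^2L}{\mu^2},\qquad\|\mathsf T_2\|\lesssim\frac{\alpha^2}{\mu^2}.\tag{23}
$$

*For a pinned vortex with $|m|=1$, the last bound is replaced by $q^2L$. For $m\neq0$, $\mathsf T_2=-\tilde\ell[M^{-1}\ell]+o(\alpha^2)$.*

*Proof.* Let $|\Phi|=|\tilde\Phi|=1$.

*Doppler term.* For $m\ne0$, the Weber–Schafheitlin integral gives

$$
\int_0^\infty J_\mu(kr)J_\mu(k'r)\,\frac{dr}r=\frac{e^{-\mu|\tau-\tau'|}}{2\mu}.
$$

Let $\mathsf C$ be convolution with $\frac12e^{-\mu|\tau|}$. It has norm $1/\mu$ from $X^*$ to $X$. With $b=k^2/\Omega$,

$$
\widehat{mS/r^2}={\rm sgn}(m)\,\mathsf Cu_2,\qquad D={\rm sgn}(m)\begin{pmatrix}0&b\mathsf C\\ \mathsf Cb&0\end{pmatrix}.\tag{24}
$$

For $k\le\Lambda q$ we have $|b|+|\partial_\tau b|\lesssim\alpha$. Together with $g=O(q)$, this gives the first bound in (23).

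*Residual without recoil.* From (5), the functional $\ell_0=MI_0\Phi-H_0\Phi$ is

$$
\ell_0[w]=m\int\frac{Sw_n+\chi nw_S}{r^2}+A_S(S)[w]+A_n(n)[w],\tag{25}
$$

where, with $\bar\chi=1-\chi$,

$$
\begin{aligned}
A_S(S)[w]&=\int\left[(\rho-1)\nabla S\cdot\nabla(\chi w_S)+\rho\nabla S\cdot\nabla(\bar\chi w_S)+\bar\chi w_S\Delta S\right],\\
A_n(n)[w]&=\frac14\int\left[\rho\nabla\frac{\chi n}\rho\cdot\nabla\frac{w_n}\rho-\nabla(\chi n)\cdot\nabla w_n\right]-\int w_nK\bar\chi n+\omega\int w_S(1-P)\bar\chi n .
\end{aligned}
$$

Since $s<2$, we have $\int\bar\chi nK\bar\chi n\lesssim\|n\|^2_{H^1(r<2)}$. Hence (B) and (16) give

$$
\|A_S(S)\|\lesssim\|\langle r\rangle^{-2}\nabla S\|_2+\sup_{r<2}\left(|\nabla S|+|\Delta S|\right),\qquad
\|A_n(n)\|\lesssim\left\|\langle r\rangle^{-2}(|n|+|\nabla n|)\right\|_2 .
$$

The Doppler term in $w_S$ has norm $\lesssim\|n/r\|_2\lesssim\alpha/\mu$. The one in $w_n$ has norm $\lesssim\|b\,\mathsf Cu_2\|_{L^2(d\tau)}$. For $k>\Lambda q$, the function $\mathsf Cu_2$ is a multiple of $e^{-\mu\tau}$, while $b\lesssim\min(k^{2-z},1)$. This norm is therefore $O(\alpha/\mu)$ for $|m|\ge2$, and $O(q\sqrt L)$ for $|m|=1$. With (13) and (14),

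$$
\|\ell_0\|\lesssim\alpha/\mu\quad(|m|\ne1),\qquad \|\ell_0\|\lesssim q\sqrt L\quad(|m|=1).\tag{26}
$$

*Cancellation by recoil.* In the recoil channels, $\ell=\ell_0+g\Sigma(1-P)Z$. Two exact cancellations occur, both expressing Galilean invariance.

First, $g=\frac12\int ku_2\,d\tau$, so (24) gives $\widehat{mS/r^2}=mg/k$ for $k>\Lambda q$. This cancels $g\hat Z_S$. Second, integration by parts gives $A_S(gr)[w]=-g\int\rho'w_S$. What remains is

$$
\ell[w]=m\int w_nP\frac S{r^2}+m\int\frac{\chi nw_S}{r^2}+A_S(S-gr)[w]+A_n(n)[w]-g\int w_SP\rho' .\tag{27}
$$

By (8), (13) and (14), the last three terms have norm $O(q^2L)$. The first two have norm $O(\alpha)$.

On $w=Z$, the first term is $O(q^3L)$ by (8). The second is $O(\alpha qL)$, because $|n|\lesssim\alpha qr$ for $r<1/q$ and $\|n/r\|_2\lesssim\alpha$. Thus

$$
|\ell[Z]|\lesssim q^2L,\qquad\|\ell\|_*\lesssim\alpha .\tag{28}
$$

By Lemma 2, (26) and (28), the term $\tilde\ell[M^{-1}\ell]$ obeys the bound claimed for $\mathsf T_2$ in every channel.

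*The form $\mathsf T_1$.* With $I_0$ in place of $I$, it equals

$$
(H-H_0)(I_0\tilde\Phi,I_0\Phi)+\int\bar\chi\tilde nK\bar\chi n .
$$

This is $D+\int(\rho-1)\nabla\tilde S\cdot\nabla S$ plus two kinds of remainder. Removing $\chi$ from the Doppler term costs $O(\alpha q^2/\mu^2)$. The terms containing both $\tilde n$ and $n$ are $O(\alpha^2/\mu^2)$ by (14), and $O(\alpha^2qL/\mu^2)$ if $m\ne0$. The integral containing $\rho-1$ is itself $O(q^2L/\mu^2)$.

In the recoil channels we also need

$$
H_0(\Phi,Z)=\int\rho'Kn-2mg,\qquad M(I_0\Phi,Z)=\omega\int Z_S(1-P)\bar\chi n=O(q^3).
$$

Inserting these and (17) in (19) produces the terms of (22) that contain $g$. The error is $O(q^4L/\omega)=o(\alpha^2)$.

The same formulas give $\ell[Z]=-\int\rho'Kn+O(q^3L)$. So $\int\rho'Kn=O(q^2L)$ by (28), which completes the bound on $\mathsf T_\rho$. ∎

### 3.2 Summation of the Doppler Series

The Born series for $D$ contains higher-order terms that do not decay with $m$. They must be resummed before the partial waves are added. We compare with an eikonal problem, of the kind used for Aharonov–Bohm scattering [7].

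**Lemma 4.** *For $m\ne0$,*

$$
\left\langle u_0,D(1+RD)^{-1}u_0\right\rangle=\frac{2z_q}\pi\,{\rm sgn}(m)\tan\frac{\pi\alpha}2+O(\alpha^2/\mu).
$$

*Proof.* Continue $b$ as a constant for $k>\Lambda q$. All solutions below differ from $u_0$ by $O(\alpha\sqrt\mu)$ in $X^*$. Since $R-R_0$ is bounded, replacing $R$ by $R_0$ changes the left side by $O((\alpha/\mu)^2\mu)$.

Let $D_0$ be $D$ with $b$ replaced by its value $z_q\alpha$ at $\tau=0$. Put $a=\alpha\,{\rm sgn}\,m$. The equation $u^e=u_0-R_0D_0u^e$ is solved by $u^e=(1,1)\mu\upsilon(\mu\tau)$, provided that

$$
\upsilon(\xi)=\delta(\xi)-a\ {\rm p.v.}\frac{\eta(\xi)}\xi,\qquad \eta=\tfrac12e^{-|\xi|}*\upsilon .
$$

For $\check\upsilon(x)=\int e^{i\xi x}\upsilon\,d\xi$, this reads $\check\upsilon'=-ia\check\upsilon/(1+x^2)$, with $\check\upsilon(\infty)+\check\upsilon(-\infty)=2$. Hence

$$
\check\upsilon=\frac{e^{-ia\arctan x}}{\cos(\pi a/2)},\qquad\check\eta=\frac{\check\upsilon}{1+x^2},\qquad\eta(0)=\frac{\tan(\pi a/2)}{\pi a}.
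$$

Then $\langle u_0,D_0u^e\rangle=2z_qa\eta(0)$ is the stated main term.

It remains to restore $D_1=D-D_0$. Both $\eta$ and $\xi\eta$ are bounded in $H^1$, and $|b-z_q\alpha|\lesssim\alpha|\tau|$. It follows that

$$
\|D_1u^e\|_X+\|D_1u_0\|_X\lesssim\alpha\mu^{-3/2},\qquad\langle u_0,D_1u_0\rangle=0 .
$$

With $u=(1+R_0D)^{-1}u_0$, the resolvent identity gives the correction as

$$
\langle u^e,D_1u\rangle=\langle D_1u^e,u-u_0\rangle+\langle u^e-u_0,D_1u_0\rangle=O(\alpha^2/\mu).\qquad∎
$$

### 3.3 Phase Shifts

Expand (21) about the Doppler series. The leading correction is $(\mathsf T-D)(\Phi_0,\Phi_0)$. The rest is $O(\alpha\mu\|\mathsf T-D\|)=O(\alpha^2/\mu)$.

For a pinned vortex this gives

$$
\delta_m=-\frac{\pi\alpha}2\,{\rm sgn}\,m+O(q^2L/\mu).\tag{29}
$$

For a free vortex, $\Phi_0$ has $g=q/2$ in the recoil channels. There $\mathsf T_{\rm rec}$ cancels half of the Doppler term. With $p_m=\mathsf T_\rho(\Phi_0,\Phi_0)$,

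$$
\delta_m=\delta_m^{(1)}+\beta_m,\qquad\beta_m=-\frac{\pi p_m}{2z_q}+O\!\left(\frac{\alpha^2}\mu\right),\qquad
\delta_m^{(1)}=-\pi\alpha\,{\rm sgn}(m)\times\begin{cases}1/4,&|m|=1,\\1/2,&|m|\ne1.\end{cases}\tag{30}
$$

The partial-wave expansion of plane waves sums the $p_m$:

$$
\sum_mp_me^{im\theta}=q^2\cos\theta\left[h\!\left(2q\left|\sin\tfrac\theta2\right|\right)-2h(q)\right].
$$

The function $h$ is fixed by stationarity. By (4), $W(\rho-1)$ equals $\frac12\Delta(\chi\ln f)-\chi/2r^2$ plus an integrable function. Therefore $W(k)h(k)=\frac12\ln k+O(1)$. Since $q^2/W(q)\sim z^2\alpha^2$, we find in $L^2(d\theta)$

$$
\sum_m\beta_me^{im\theta}=\frac{\pi z}4\alpha^2L\cos\theta\left(\left|2\sin\tfrac\theta2\right|^s-2\right)+o(\alpha^2L).\tag{31}
$$

The $\beta_m$ may depend on the core at order $\alpha^2$. Only their odd part can interfere with the leading amplitude, and we now show that this part is smaller.

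**Lemma 5.** *For a free vortex, $\left(\sum_m|\beta_m-\beta_{-m}|^2\right)^{1/2}=o(\alpha^2)$.*

*Proof.* Since $p_m$ is even, (30) gives $|\beta_m-\beta_{-m}|\lesssim\alpha^2/\mu$. By dominated convergence it suffices to treat a fixed $m\ne0$.

The bracket in (21) is $\langle u_0,(\mathsf T-\mathsf TR\mathsf T)u_0\rangle+O(\alpha^3)$. In the quadratic term we may replace $\mathsf T$ by $D+\mathsf T_{\rm rec}$, with error $o(\alpha^2)$, and the result is even. By Lemma 3, it remains to show that $\ell[M^{-1}\ell]$ is even up to $o(\alpha^2)$ when $\Phi=\Phi_0$.

For $N\ge\Lambda$, let $d_N$ be the functional with Hankel transform

$$
\tfrac12\,{\rm sgn}(m)\,e^{-\mu|\tau|}\,(1,q^2/\omega)\,\mathbf 1_{k<Nq},
$$

whose first component is further multiplied by $P$ if $|m|=1$. This is the truncated Doppler part of (25) or (27).

The discarded tails have norm $O(\alpha N^{-z})$. The cutoff $\chi$ contributes $O(\alpha N^2q^2)$, and the other terms of $\ell$ contribute $O(q^2L)$. In the recoil channels, $d_N[Z]=O(q^2)$ for fixed $N$. Hence

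$$
\limsup_{q\to0}\ \alpha^{-1}\|\ell-d_N\|_*\lesssim N^{-z}.\tag{32}
$$

Let $M_0=H_0-\omega\Sigma(1-P)$ and $\Psi=M_0^{-1}d_N$. Then $\Psi$ is supported in $k<Nq$, and its amplitude has $L^2$ norm $O(\alpha)$. The residual $MI_0\Psi-d_N$ is given by (25). By (26), with $N$ in place of $\Lambda$, its $*$-norm is $O(\alpha q\sqrt{L/\omega})=o(\alpha)$ for fixed $N$.

Lemma 2, followed by Lemma 1 to remove the cutoff $\chi$, now gives

$$
d_N[M^{-1}d_N]=d_N[I_0\Psi]+o(\alpha^2)=d_N[M_0^{-1}d_N]+o(\alpha^2).
$$

The last expression is even, because $d_N$ is odd and $M_0$ is even. Use (32) and let $N\to\infty$. ∎

### 3.4 Cross-Section

For $\theta\ne0$ we have $\sum_m{\rm sgn}(m)e^{im\theta}=i\cot\frac\theta2$. The phases $\delta_m^{(1)}$ therefore contribute to $F$ the real function

$$
\sin\pi\alpha\,\cot\tfrac\theta2+1-\cos\pi\alpha+2\cos\left(\theta-\tfrac{\pi\alpha}2\right)-2\cos(\theta-\pi\alpha).
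$$

The rest of $F$ is $2i\sum\beta_me^{im\theta}+O(\alpha^3L)$ in $L^2$. Its real part is $o(\alpha^2)$ by Lemma 5, and its imaginary part is given by (31). Expanding in $\alpha$, and treating (29) in the same way, proves our main result.

**Theorem.** *Assume (A)–(C), fix $\theta_0>0$, and let $q\to0$. For a free vortex,*

$$
\begin{aligned}
{\rm Re}\,F&=\pi\alpha\cos\theta\cot\tfrac\theta2+\tfrac14\pi^2\alpha^2(2+3\cos\theta)+o(\alpha^2),\\
{\rm Im}\,F&=\tfrac12\pi z\,\alpha^2L\cos\theta\left(\left|2\sin\tfrac\theta2\right|^{2-2z}-2\right)+o(\alpha^2L),
\end{aligned}\tag{33}
$$

*with errors in $L^2(\theta_0\le|\theta|\le\pi)$. Consequently (2) holds, with its error in $L^1$ on these angles. For a pinned vortex, in the same sense,*

$$
\sigma=\frac{\pi\alpha^2}{2q}\left[\cot^2\tfrac\theta2+O(\omega L)\right].
$$

*In both cases $\delta_m\to\mp\pi\alpha/2$ exactly as $m\to\pm\infty$, at each small $q$.*

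The force on the vortex involves the standard transport cross-sections [4,8], which include the forward direction:

$$
\sigma_\parallel=\frac2q\sum_m\sin^2(\delta_m-\delta_{m+1}),\qquad\sigma_\perp=\frac1q\sum_m\sin2(\delta_m-\delta_{m+1}).
$$

The linear part of the second sum telescopes to $2\pi\alpha$. The other terms converge absolutely, by the square-summable bounds above.

For a free vortex, four of the differences $\delta^{(1)}_m-\delta^{(1)}_{m+1}$ equal $\pi\alpha/4$ and the others vanish. The cross term in $\sigma_\parallel$ is proportional to $\beta_{-2}-\beta_2$. Hence

$$
\sigma_\parallel=\frac{\pi^2\alpha^2}{2q}\left[1+o(\alpha)\right],\qquad
\sigma_\perp=\frac{2\pi}{\omega'(q)}\left[1-\frac{\pi^2\alpha^2}{24}+o(\alpha^2)\right].\tag{34}
$$

For a pinned vortex, two of the differences equal $\pi\alpha/2$ to leading order. The leading value of $\sigma_\parallel$ doubles, and $1/24$ becomes $1/6$. This is the coefficient of [8], now established with dispersion and the true core.

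## 4. Applications

### 4.1 Neutral Superfluids

A short-range interaction has $z=1$, and $\alpha\simeq q/c_s$, where $c_s$ is the speed of sound. The first term of (2) is then Pitaevskii's cross-section. Its difference from (1), attributed in [1] to an algebraic error, comes from recoil. The two formulas describe free and pinned vortices respectively.

For the contact interaction $W=1$, the assumptions are known to hold. The profile $f_0$ satisfies (B), with $f_0'=O(r^{-3})$ [13]. Chiron and Pacherie [14, Proposition 1.3], building on [15], prove that $H$ controls the norm (6) under three linear conditions. These are orthogonality to the two translations on a disc, and zero mean of $S$ on an annulus. Their estimate is stated for smooth compactly supported perturbations, and it gives (C) by density.

### 4.2 Charged Superfluid Films

We first check that the assumptions can be met for every long-range exponent.

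**Proposition.** *For $0<s<2$ and sufficiently small $\epsilon>0$, the interaction $W=1+\epsilon k^{-s}$ has a free vortex satisfying (B) and (C).*

*Proof.* Put $f=f_0e^\gamma$ and $E=1-W^{-1}=\epsilon/(k^s+\epsilon)$. The right side of (4) is

$$
V=f_0^2-1+\tfrac12\Delta\gamma+\frac{f_0'}{f_0}\gamma'+\tfrac12\gamma'^2 .
$$

The stationarity condition $\rho-1=(1-E)V$ becomes

$$
\mathcal L\gamma=\tfrac12\gamma'^2-f_0^2\left(e^{2\gamma}-1-2\gamma\right)-EV,\qquad
\mathcal L=-\tfrac12\Delta-\frac{f_0'}{f_0}\partial_r+2f_0^2 .\tag{35}
$$

For $p=3/2$ or $2$, let $B_p$ be the space of continuous radial functions with norm $\sup\langle r\rangle^p|\cdot|$. Let $G_p$ be the space of $\gamma$ with $\gamma,\ \gamma'/f_0,\ \gamma''\in B_p$.

The equation $\mathcal L\gamma=0$ has one solution regular at the origin and one decaying exponentially. They are independent by the maximum principle. Variation of constants then shows that $\mathcal L^{-1}:B_p\to G_p$ is bounded.

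Suppose that a multiplier has $j$th derivatives $O(k^{-j}\min(k^{a},k^{-a'}))$ for all $j$, with $0<a,a'<2$. A dyadic decomposition shows that its kernel is $O(\min(r^{a'-2},r^{-2-a}))$. We use this twice.

- Applied to $\epsilon^{-1}E\Delta(1-\Delta)^{-1}$, with $(a,a')=(2-s,s)$, it shows that $E\Delta:G_p\to B_p$ has norm $O(\epsilon)$.
- Applied to $(1+k^s)^{-1}-e^{-k^2}$ and rescaled, it shows that $E$ is bounded on $B_2$. It also bounds the kernel of $E$ by $O(\epsilon^{\nu/s}r^{\nu-2})$, where $\nu=\min(s,1/4)$. So the norm of $E:B_2\to B_{3/2}$ tends to zero with $\epsilon$.

For $\gamma\in G_{3/2}$, every term of $V$ except $\frac12\Delta\gamma$ lies in $B_2$, and so do the other nonlinear terms of (35). Thus (35) defines a contraction on a small ball of $G_{3/2}$, and its solution tends to zero with $\epsilon$.

This solution satisfies $\gamma+\frac12\mathcal L^{-1}E\Delta\gamma\in G_2$. The corresponding Neumann series converges in both spaces, so $\gamma\in G_2$. This proves (B).

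For (C), identify perturbations that have the same $\delta\psi/\psi_v$. The form (5), with $nWn$ replaced by $n^2$, converges in norm to that of the contact vortex. It is therefore coercive, in the contact norm, on a subspace of codimension two. The remaining term $\epsilon\int nk^{-s}n$ is nonnegative and is added to both (5) and (6), so coercivity persists. The translations are null vectors, and hence they span a complement. ∎

A charged film has $s=1$, with $W\simeq A/k$ and $\omega\simeq\sqrt{Aq}$. Then $\alpha\simeq2q^{3/2}/\sqrt A$, and the leading plasmon cross-section of a free vortex is

$$
\sigma\simeq\frac{2\pi q^2}A\cos^2\theta\cot^2\frac\theta2 .
$$

The usual kinetic expressions for the friction coefficients are

$$
\Gamma_{\parallel,\perp}=-\frac1{4\pi}\int n_B'(\omega)\,q^3\sigma_{\parallel,\perp}\,d\omega,
$$

where $n_B$ is the Bose function. By (34), long plasmons contribute at low temperature

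$$
\Gamma_\parallel\simeq\frac\pi2\,10!\,\zeta(10)\,\frac{(k_BT)^{10}}{A^6},\qquad
\Gamma_\perp\simeq7!\,\zeta(7)\,\frac{(k_BT)^7}{A^4}.
$$

The $T^{10}$ drag found in [1] survives, with half the coefficient implied by (1). The transverse force is larger by a factor of order $T^{-3}$.

For a superconducting film the particles are Cooper pairs. Equation (3) then omits core quasiparticles, magnetic screening and retardation, so the wavelength must remain below the Pearl length.

## 5. Conclusions

The spectrum alone fixes the long-wavelength cross-section of a stable free vortex through two orders in $\alpha$, for every dispersion in class (A). Recoil halves the dipole phase shifts and cancels the $O(q^2)$ response of the core. The remaining core dependence is even in the angular momentum at order $\alpha^2$, so it does not interfere with the leading amplitude. Formula (1) remains the correct limit when the vortex is pinned.

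These results concern the linearized mean-field equation in two dimensions. They are unconditional for the contact interaction, and for the contact interaction with a weak tail $k^{-s}$, including the Coulomb tail. For other interactions, the existence and stability of the vortex, (B) and (C), are hypotheses. Spectra with $z>1$, gapped spectra and incident rotons are not covered.

## References

1. E. Demircan, P. Ao and Q. Niu, Phys. Rev. B **52**, 476 (1995); cond-mat/9412110.
2. A. L. Fetter, Phys. Rev. **136**, A1488 (1964).
3. L. P. Pitaevskii, Sov. Phys. JETP **8**, 888 (1959).
4. E. B. Sonin, Phys. Rev. B **55**, 485 (1997).
5. R. Ford and S. G. Llewellyn Smith, J. Fluid Mech. **386**, 305 (1999).
6. C. Coste and F. Lund, Phys. Rev. E **60**, 4917 (1999).
7. M. Stone, Phys. Rev. B **61**, 11780 (2000).
8. C. Furtado, A. M. de M. Carvalho, L. C. Garcia de Andrade and F. Moraes, arXiv:2611.24298.
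9. C. Collot, P. Germain and E. Pacherie, arXiv:2503.02953.
10. J. Lührmann, W. Schlag and S. Shahshahani, arXiv:2503.07345.
11. H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).
12. W. Kohn, Phys. Rev. **74**, 1763 (1948).
13. R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994).
14. D. Chiron and E. Pacherie, arXiv:1911.03944.
15. M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.
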